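# Kinked Entropy of the Random-Graph Potts Model: A Proof, and a Breakdown of Mean Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bethe–Peierls theory predicts that the $Q$-state Potts model on a random $K$-regular graph breaks color symmetry discontinuously in the microcanonical ensemble, at a kink of the entropy. We prove the kink and the jump of the dominant color density for all $Q\ge3$ and $K\ge3$, without assuming replica symmetry. We also prove that the mean field solution, which was expected to be exact, is wrong when $Q$ is large. It places the transition at a fraction $O(Q^{-(K-2)/(2K-2)})$ of monochromatic edges. The true fraction is $\exp[-\sqrt{\ln(K-1)\ln Q}\,]$ up to powers of $\ln Q$, and the jump of the dominant color density obeys the same law.

---

The ferromagnetic Potts model on random regular (RR) graphs is a standard setting for discontinuous spontaneous symmetry breaking (SSB). At fixed temperature it is well understood. Its free energy is given by the Bethe formula [1,2], and its coexisting and metastable phases have been described rigorously [3,4]. These results concern stable fixed points of the belief-propagation (BP) equation.

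At fixed energy an unstable fixed point becomes relevant. Zhou [5] found that its entropy crosses that of the disordered symmetric (DS) phase with a different slope. He concluded that for $Q,K\ge3$ the entropy is kinked, with jumps in the temperature and in the dominant color density. The argument rests on the expected exactness of the Bethe–Peierls theory, and it is supported by simulations at $K=4$, $Q=6$. The closest rigorous results we know of treat different problems. Gheissari, Perkins and Yap [6] justified unstable fixed points for the Ising model at fixed magnetization, below the reconstruction threshold. Chen, Lee, Ramanan and Yasodharan [7] conditioned the graph and the spins jointly on the energy and solved the Ising case. Shriver [8] showed that beyond the Kesten–Stigum bound, a Markov state on the tree is not realized on typical graphs.

In this Letter we prove Zhou's transition on typical graphs for every $Q,K\ge3$. The proof never computes the entropy of the polarized phase. This matters because, as we also prove, the mean field expression for that entropy fails at large $Q$.

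*Model and mean field prediction.*— Take a $K$-regular graph with $N$ vertices and $M=KN/2$ edges. A coloring $\sigma\in\{1,\dots,Q\}^N$ has energy $-H(\sigma)$, where $H$ counts monochromatic edges. We use the fraction $x=H/M$ in place of the energy density $u=-Kx/2$. The energy shell and its entropy density are
$$\Omega(x)=\{\sigma:|H(\sigma)-xM|\le\sqrt N\},\qquad s_N(x)=N^{-1}\ln|\Omega(x)|.$$
The density of the most abundant color is $\rho_1$.

Write $D(\cdot\|\cdot)$ for relative entropy, identifying a number in $[0,1]$ with a Bernoulli law. The DS solution has entropy density and inverse temperature
$$s_{\rm DS}(x)=\ln Q-\frac K2D(x\|1/Q),\qquad \beta(x)=\ln\frac{(Q-1)x}{1-x}.$$
It is a stable BP fixed point throughout the interval
$$J=(1/Q,\,x_{\rm DS}),\qquad x_{\rm DS}=\frac{Q+K-2}{Q(K-1)}.$$
Reference [5] places the transition at $x_{\rm Bethe}$, the infimum of the $x$ at which a polarized fixed point has entropy above $s_{\rm DS}(x)$.

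*Microcanonical SSB.*— Section S1 defines a class of *typical* graphs, which contains the RR graph with probability tending to one. Every sequence of typical graphs with $N\to\infty$ has a subsequence along which $s_N$ converges, locally uniformly on $J$, to a continuous function $s$. Our theorems hold for every such limit, and statements about colorings refer to the corresponding subsequence. Define the excess entropy per edge,
$$g(x)=\frac2K\,[s(x)-s_{\rm DS}(x)].$$

**Theorem 1.** *Let $Q,K\ge3$. There is a point $x_{\rm mic}$, lying in a compact subinterval of $J$ that depends only on $Q$ and $K$, with the following properties.*

*(a) $g=0$ on $(1/Q,x_{\rm mic}]$. For $1/Q<x<x_{\rm mic}$ and any $\varepsilon>0$, all but an exponentially small fraction of $\Omega(x)$ has $\rho_1<1/Q+\varepsilon$.*

*(b) For each $x_1<x_{\rm DS}$ there is $\gamma=\gamma(Q,K,x_1)>0$ such that*
$$g(x')-g(x)\ge\gamma\,(x'-x)\qquad(x_{\rm mic}\le x<x'\le x_1).\tag{1}$$
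*For $x_{\rm mic}<x\le x_1$, all but an exponentially small fraction of $\Omega(x)$ has $\rho_1\ge1/Q+\gamma$.*

The microcanonical inverse temperature is $ds/du=\beta(x)-g'(x)$, which exists almost everywhere because $g$ is monotone. At $x_{\rm mic}$ it drops by at least $\gamma$, and $\rho_1$ jumps by at least $\gamma$.

The proof has three ingredients. First, weakly polarized colorings cannot outnumber the DS phase (Sec. S3). Second, a polarized state cannot be in local equilibrium at inverse temperature $\beta(x)$. Equilibrium would make its Fortuin–Kasteleyn clusters subcritical and hence evenly colored. Local moves therefore gain free energy at a linear rate, which forces $g$ to have nonzero slope (Sec. S4). Third, a comparison with the Ising model just below its critical temperature shows that $g$ becomes positive before $x_{\rm DS}$ (Sec. S5). This last step needs $Q>2$.

*Large number of colors.*— At fixed degree we can also locate the transition.

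**Theorem 2.** *Fix $K\ge3$ and put $\ell=\sqrt{\ln(K-1)\ln Q}$. There is $C=C(K)$ such that, for all sufficiently large $Q$,*
$$C^{-1}\ell^{-6}e^{-\ell}\le x_{\rm mic}\le C\ell^3e^{-\ell}.\tag{2}$$
*For $x_{\rm mic}<x\le2x_{\rm mic}$, the same two bounds hold for $\rho_1$ in all but an exponentially small fraction of $\Omega(x)$. In contrast,*
$$x_{\rm Bethe}\le C\,Q^{-(K-2)/(2K-2)}.\tag{3}$$

Hence $x_{\rm mic}/x_{\rm Bethe}\to\infty$. The jump of $\rho_1$ decays more slowly than any power of $Q$, whereas the mean field calculation in [5] indicated a power law.

The discrepancy has a geometric explanation. The BP solution puts the dominant color on a small vertex set with internal degree close to $K$, and typical graphs have no such set. Their densest subgraphs with $xM$ edges consist of long paths and carry only about $\ln(K-1)/\ln(1/x)$ independent cycles per edge. Each cycle gains entropy $\ln Q$, while gathering the monochromatic edges together costs about $\ln(1/x)$ per edge. The balance gives $\ln(1/x)\approx\ell$. Sections S7 and S8 contain the proof.

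*Conclusion.*— Discontinuous microcanonical SSB occurs on RR graphs for all $Q,K\ge3$, including parameters at which the theory that predicted it fails. We have not determined the entropy of the polarized phase or shown that different subsequences give the same $x_{\rm mic}$. Theorem 2 is asymptotic and does not contradict the values tabulated in [5] for $Q\le10$. The smallest $Q$ at which mean field theory fails remains open, as does the kink on graphs with unequal degrees.

---

# Supplementary Information

Throughout, $N\to\infty$ with all other parameters fixed. "With high probability" means with probability tending to one.

## S1: Typical graphs and the entropy limit

The RR graph is a uniform pairing of $KN$ half-edges conditioned on being simple, an event whose probability is bounded away from zero [9]. We call a simple $K$-regular graph *typical* if the following hold.

- **(T1)** It has at most $\sqrt N$ cycles of length at most $\ln\ln N$.
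- **(T2)** For every vector of color densities and every value of $H$, the number of such colorings is at most $e^{\sqrt N}$ times its expectation in the pairing model.
- **(T3)** If $Q$ is large, it satisfies the conclusion of Lemma 6. This is used only for Theorem 2.

Markov's inequality shows that (T1) and (T2) hold with high probability. Indeed, the expected number of cycles in (T1) is polylogarithmic, and (T2) has polynomially many cases.

By (T1), for fixed $r$ all but $o(N)$ vertices have a tree as their $r$-neighborhood. Also, any family of vertex-disjoint cycles has at most $n_c=\sqrt N+N/\ln\ln N=o(N)$ members.

**Lemma 1.** *Along typical graphs, on each compact interval $I\subset J$,*
$$|s_N(x)-s_N(x')|\le\chi(|x-x'|)+o(1)$$
*uniformly, where $\chi(t)\to0$ as $t\to0$.*

*Proof.* The shells are nonempty. One can pass from a coloring with $H\le M/Q$ to a constant coloring one vertex at a time, changing $H$ by at most $K$ per step.

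Let $y=H(\sigma)/M$ lie in a compact interval of $J$ slightly larger than $I$. Giving a random vertex a random color changes $H$ by $K(1/Q-y)<0$ on average. So some single recoloring lowers $H$.

To raise $H$, choose a uniform nonbacktracking walk with $n$ vertices and give them one common random color. With high probability the walk is an induced path. Its vertices and edges are uniformly distributed, so beforehand it touches $[(K-1)n+1]y+o(1)$ monochromatic edges on average. Afterwards it touches $n-1+[(K-2)n+2]/Q+o(1)$ on average. The mean gain is at least $n(K-1)(x_{\rm DS}-y)-2-o(1)$, which is positive for a suitable fixed $n$.

Each such step changes $H$ by between $1$ and $Kn$. Every coloring of $\Omega(x)$ is therefore within Hamming distance $n(|x-x'|M+\sqrt N)$ of $\Omega(x')$. Bounding the volume of a Hamming ball proves the lemma. ∎

The Arzelà–Ascoli argument now gives the continuous subsequential limits used in the main text. We fix one of them.

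## S2: The cluster representation

For $0<\lambda<1$ put
$$w=\frac{Q\lambda}{1-\lambda},\qquad x_\lambda=\lambda+\frac{1-\lambda}Q=\frac{1+w}{Q+w}.$$
Then $1+w=e^{\beta(x_\lambda)}$, and $x_\lambda\in J$ exactly when $(K-1)\lambda<1$.

Following Edwards and Sokal [10], consider pairs $(\sigma,A)$, where $A$ is a set of monochromatic edges. Edges of $A$ are *open* and the others are *closed*. The components of $A$, including isolated vertices, are *clusters*. The number of independent cycles of $A$ is
$${\rm cyc}(A)=|A|-N+\#\text{clusters}.$$

Under $P_\lambda$, each edge is open independently with probability $\lambda$, and the clusters get independent uniform colors. Define the weight
$$W(\sigma,A)=Q^{{\rm cyc}(A)}P_\lambda(\sigma,A)=\frac{w^{|A|}}{Q^N(1+w/Q)^M}.$$
With $y=H(\sigma)/M$, summing over $A$ gives
$$\sum_AW(\sigma,A)=\frac{(1+w)^{H(\sigma)}}{Q^N(1+w/Q)^M}=e^{-Ns_{\rm DS}(y)-MD(y\|x_\lambda)}.$$
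Consequently, for $\Sigma\subset\Omega(x_\lambda)$ and for any nondegenerate compact interval $I\subset J$,
$$W(\sigma\in\Sigma)=|\Sigma|\,e^{-Ns_{\rm DS}(x_\lambda)+o(N)},\tag{4}$$
$$\lim\frac1M\ln W(H/M\in I)=\max_{y\in I}\,[g(y)-D(y\|x_\lambda)]\le\max_Ig.\tag{5}$$

A directed edge $i\to j$ is *$r$-deep* if a self-avoiding path of $r$ open edges starts at $i$ and does not use $ij$. An edge is *$r$-rigid* if both its orientations are $r$-deep. Neither property depends on whether $ij$ itself is open. We will repeatedly use the following observation.

**(O)** If $i\to j$ is not $r$-deep, the cluster of $i$ in $A\setminus\{ij\}$ has at most $K^r$ vertices. It can contain $j$ only if $ij$ lies on a cycle of length at most $r$, and there are $o(N)$ such edges.

**Lemma 2.** *Fix $r$, and let $A$ be an edge set for which at most $\theta M$ edges of the graph are $r$-rigid. If its clusters are colored independently and uniformly, then with high probability*
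$$|H/M-x_{|A|/M}|\le\theta+o(1).$$

*Proof.* By (O), all but $\theta M+o(N)$ closed edges join two distinct clusters, one of which has at most $K^r$ vertices. Group these edges by the pair of clusters they join. Each group has bounded size and is monochromatic with probability $1/Q$. These events are pairwise independent, so the number of monochromatic edges in the groups has variance $O(N)$. Chebyshev's inequality finishes the proof. ∎

Under $P_\lambda$, an edge is $r$-rigid with probability at most $[(K-1)\lambda]^r$. For $x_\lambda\in J$, Lemma 2 with $r$ large therefore shows that $H/M\to x_\lambda$ in probability. Since $W\ge P_\lambda$, Eq. (5) and continuity give
$$g\ge0\quad\text{on }J.\tag{6}$$

## S3: Weak polarization gains no entropy

**Lemma 3.** *(i) $g(x_\lambda)=0$ for $\lambda\le1/(KQ)$.*

*(ii) For each $x_1<x_{\rm DS}$ there is $\varepsilon_0>0$ such that, for $1/Q<x\le x_1$, at most $e^{Ns_{\rm DS}(x)+o(N)}$ colorings of $\Omega(x)$ have $\rho_1\le1/Q+\varepsilon_0$.*

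*Proof.* Let $\pi$ be the uniform law on colors, and fix a coloring with densities $\rho=\pi+\xi$. In the pairing model, the colors of the $2M$ half-edges, listed pair by pair in random order, form a uniform word of type $\rho$. This is the law of $2M$ independent samples from a distribution $q$, conditioned on an event of probability at least $N^{-O(1)}e^{-2MD(\rho\|q)}$. With $|\cdot|$ the Euclidean norm, it follows that
$$\mathbb E\,(1+w)^H\le N^{O(1)}e^{2MD(\rho\|q)}(1+w|q|^2)^M.$$

At most $Q^Ne^{-ND(\rho\|\pi)}$ colorings have densities $\rho$. By (T2), their total weight $W$ is at most $e^{M\psi+o(N)}$, where
$$\psi=\ln(1+Q\lambda|q-\pi|^2)+2D(\rho\|q)-\frac2KD(\rho\|\pi).$$

For (i), take $q=\rho$. Pinsker's inequality gives $\psi\le(Q\lambda-1/K)|\xi|^2\le0$. Sum over the polynomially many $\rho$ and use (4) and (6).

For (ii), take $q=\pi+\xi/(1+\lambda)$. Expansion gives, uniformly in $\lambda$,
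$$\psi=-Q\Big(\frac1K-\frac\lambda{1+\lambda}\Big)|\xi|^2+O(|\xi|^3).$$
The bracket is bounded below by a positive constant for $x_\lambda\le x_1$. Since $|\xi|\le Q(\rho_1-1/Q)$, we have $\psi\le0$ when $\rho_1-1/Q$ is small enough. Now use (4). ∎

## S4: Polarization forces a change of slope

The next lemma is a counting version of the principle that local dynamics improves the free energy of any state that is not Gibbs [11].

**Lemma 4.** *For a compact interval $I\subset J$ and $\varepsilon>0$ there is $\gamma>0$ with the following property. Let $x\in I$, and suppose that along a subsequence a fraction $e^{-o(N)}$ of $\Omega(x)$ has $\rho_1\ge1/Q+\varepsilon$. Then there are points $x'$ arbitrarily close to $x$ with*
$$g(x')>g(x)+\gamma|x'-x|.$$

*Proof.* Choose $\lambda$ with $x_\lambda=x$. There is $\vartheta<1$, independent of $x\in I$, with $(K-1)\lambda\le\vartheta$. Fix $R$ so that $K\vartheta^R<\varepsilon/2$. All constants below depend only on $Q,K,I,\varepsilon$.

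*Step 1: local exchanges.* An *exchange* consists of a number $\kappa>0$ and at most $M$ sites. Each site carries a family of disjoint sets of pairs $\omega=(\sigma,A)$, called blocks. Each block is split into parts $B^+$ and $B^-$ with $W(B^+)=\kappa W(B^-)$. Let $n^\pm(\omega)$ be the number of sites at which $\omega$ lies in a part $B^\pm$.

Exclude the $o(N)$ edges on cycles of length at most $R$. For $0\le r<R$ and $t\in\{0,1,2\}$, a remaining edge has *type* $(r,t)$ if exactly $t$ of its orientations are $r$-deep. Among the edges of this type, let $a_{r,t}$ count the open ones, $b_{r,t}$ the closed monochromatic ones, and $c_{r,t}$ the bichromatic ones. Call a vertex *shallow* if no open self-avoiding path of length $R+1$ starts there.

We use the following finitely many exchanges.

1. For each $(r,t)$, open or close a monochromatic edge of that type. Here $n^+=a_{r,t}$, $n^-=b_{r,t}$ and $\kappa=w$.
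2. For each $(r,t)$ with $t\le1$, take a closed edge of that type. By a fixed rule depending only on $A$, choose an orientation $i\to j$ that is not $r$-deep. The block consists of the $Q$ recolorings of the cluster of $i$, which by (O) does not contain $j$. Here $n^+=c_{r,t}$, $n^-=b_{r,t}$ and $\kappa=Q-1$.
3. For each pair of colors, switch the cluster of a shallow vertex between them. Here $n^\pm$ count the shallow vertices of the two colors, and $\kappa=1$.

A move within a block acts within bounded distance of its site, and all these counts are sums of local indicators. So each move changes $H$ and every $n^\pm$ by at most a constant $C_0$.

*Step 2: balance implies color symmetry.* Suppose $\sigma\in\Omega(x)$ and
$$|n^+-\kappa n^-|\le\eta M\quad\text{for every exchange}.\tag{7}$$
Write $\approx$ for equality up to $O(\eta M)+o(N)$, fix $r$, and omit it from the notation. Then $a_t\approx wb_t$ for all $t$, and $c_t\approx(Q-1)b_t$ for $t=0,1$.

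The energy constraint supplies the missing relation for $t=2$. Since $x/(1-x)=(1+w)/(Q-1)$,
$$(1+w)\sum_tc_t\approx(Q-1)\sum_t(a_t+b_t)\approx(Q-1)(1+w)\sum_tb_t.$$
Hence $c_2\approx(Q-1)b_2$. For all three types, therefore,
$$a_t\approx\lambda\,(a_t+b_t+c_t).\tag{8}$$

Let $d_r$ count the $r$-deep directed edges, and let $d_r^{\rm op}$ count the open ones among them. Multiplying (8) by $t$ and summing gives $d_r^{\rm op}\approx\lambda d_r$.

If $i\to j$ is $(r+1)$-deep, then some $k\to i$ with $k\ne j$ is open and $r$-deep. Each $k\to i$ serves at most $K-1$ choices of $j$, so $d_{r+1}\le(K-1)d_r^{\rm op}$. Starting from $d_0=2M$, we obtain
$$d_R\le2M\vartheta^R+O(\eta M)+o(N).$$

At most $d_R$ vertices are not shallow. By the third kind of exchange, the shallow vertices are evenly divided among the colors, up to $\eta M$. Thus
$$\rho_1\le1/Q+K\vartheta^R+O(\eta)+o(1).$$
Fix $\eta$ so small that (7) implies $\rho_1<1/Q+\varepsilon$ for large $N$.

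*Step 3: imbalance gains weight.* By hypothesis and (4), the pairs with $\sigma\in\Omega(x)$ and $\rho_1\ge1/Q+\varepsilon$ have total weight $e^{Mg(x)+o(N)}$. Each of them violates (7). So some set $S$ of them, also of weight $e^{Mg(x)+o(N)}$, violates it for the same exchange and with the same sign.

All values of $\kappa$ are bounded away from zero and infinity. After possibly interchanging $+$ and $-$, inverting $\kappa$ and rescaling $\eta$, we may assume $\kappa n^--n^+>\eta M$ on $S$.

From $\omega$, choose one of its $n^-(\omega)$ sites uniformly. Then move to a point $\omega'$ of the corresponding $B^+$, chosen proportionally to $W$. Define the reverse move in the same way. The probabilities of these moves, with the site specified, are
$$p=\frac{W(\omega')}{n^-(\omega)W(B^+)},\qquad p^*=\frac{W(\omega)}{n^+(\omega')W(B^-)}.$$
They satisfy
$$W(\omega)\,p=W(\omega')\,p^*\,\frac{n^+(\omega')}{\kappa n^-(\omega)}.\tag{9}$$

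Perform $k=\lfloor\tau M\rfloor$ forward moves from $S$, where $\tau>0$ is any sufficiently small constant. The counts change by at most $C_0$ per move, so $\kappa n^-(\omega)-n^+(\omega')\ge\eta M/2$ at every step. In particular a move is always available, and the fraction in (9) is at most $1-\eta/(2\kappa)\le e^{-\alpha}$ for a constant $\alpha>0$.

Multiply (9) along each trajectory and sum over trajectories. The forward probabilities sum to one, and the reverse probabilities sum to at most one. The set $S_k$ of endpoints therefore satisfies
$$W(S_k)\ge e^{\alpha k}W(S).$$
On $S_k$ we have $|H/M-x|\le2C_0\tau$ for large $N$. By (5), some $x'$ with $|x'-x|\le2C_0\tau$ has $g(x')\ge g(x)+\alpha\tau$. Take $\gamma=\alpha/(3C_0)$. ∎

## S5: Comparison with the Ising model

**Lemma 5.** *For $Q\ge3$, $g$ is positive somewhere in a compact subinterval of $J$ that depends only on $Q$ and $K$.*

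*Proof.* Put $\lambda=1/(K-1)+\tau$ with $\tau>0$ small. Let $\phi$ be the law on edge sets proportional to $2^{{\rm cyc}(A)}P_\lambda(A)$. It is the cluster representation of the Ising model with coupling $\operatorname{artanh}\lambda$. We use three known facts.

- The law $\phi$ stochastically dominates $P_\lambda$. Conditionally on the edges outside a ball, it is dominated inside the ball by the wired measure, in which the boundary vertices are identified [12].
- In the wired $(K-1)$-ary tree of depth $r$, the root is joined to the boundary with probability $m_r$, its Ising magnetization under plus boundary conditions [12]. By the standard tree recursion, $m_r$ decreases to the positive solution $m$ of $m=\tanh[(K-1)\operatorname{artanh}(\lambda m)]$, and $m\to0$ as $\tau\to0$.
- On $K$-regular graphs converging locally to the tree, the zero-field ferromagnetic Ising measure converges locally to the symmetric mixture of the plus and minus states [13, Theorem 2.4]. Opening monochromatic edges independently, it follows that $\phi$ converges locally to the limit of the wired measures.

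The fixed point equation gives $m\ge\tanh[(K-1)\lambda m]$. Since $\tanh z\ge z-z^3/3$, this yields
$$\tau=O(m^2).\tag{10}$$

*Step 1: few rigid edges.* Consider the wired tree extending to depth $r$ on both sides of an edge. With that edge removed, the two sides reach the boundary independently, each with probability $m_r$. Opening the edge adds a cycle exactly when both do. So the edge is $r$-rigid, respectively open, with probability
$$\frac{(1+\lambda)m_r^2}{1+\lambda m_r^2},\qquad\frac{\lambda(1+m_r^2)}{1+\lambda m_r^2}.$$
Fix $r$ so that these are below $2m^2$ and $\lambda+m^2$.

Split the edges with tree neighborhoods into boundedly many classes, with disjoint neighborhoods within each class. In each class both counts are dominated by binomial variables. Together with the domination of $P_\lambda$ by $\phi$, this shows that with high $\phi$-probability
$$\lambda-o(1)\le|A|/M\le\lambda+m^2,\qquad\#\{r\text{-rigid edges}\}\le2m^2M.\tag{11}$$

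*Step 2: many cycles.* In a wired ball, three given branches join the center to the boundary with probability at least $2^{-K}(\lambda m)^3$. To see this, remove the $K$ central edges, which makes the branches independent. Restoring them as independent edges of probability $\lambda$ requires a reweighting by a factor between $1$ and $2^K$.

Let $T_n$ count the vertices from which three otherwise disjoint open paths of length $n$ start. Local convergence gives $\mathbb E_\phi T_n\ge[2^{-K}(\lambda m)^3-o(1)]N$ for every $n$.

We count these branch points in the manner of Burton and Keane [14]. Mark vertices independently with probability $\zeta$, and join all marks to one new vertex. This raises ${\rm cyc}$ by at most the number of marks. If each of the three paths from a vertex contains a mark beyond its start, that vertex has degree at least three in the 2-core, the maximal subgraph of minimum degree at least two. A 2-core with $t$ such vertices has at least $t/2$ independent cycles. Averaging over the marks,
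$${\rm cyc}(A)\ge\tfrac12[1-3(1-\zeta)^n]\,T_n-\zeta N.$$

Choose $\zeta$ small and then $n$ large. We obtain $\mathbb E_\phi\,{\rm cyc}\ge2am^3M$ for large $N$, where $a>0$ depends only on $K$. Since ${\rm cyc}\le M$, the event ${\rm cyc}\ge am^3M$ has probability bounded away from zero.

Hence there is a family $\mathcal A$ of edge sets that satisfy (11), share one value ${\rm cyc}=k\ge am^3M$, and have $\phi(\mathcal A)\ge e^{-o(N)}$. The normalizing constant of $\phi$ is at least one, so
$$P_\lambda(\mathcal A)\ge2^{-k}e^{-o(N)}.$$

*Step 3: thinning.* Put $\lambda'=1/(K-1)-6m^2$. Sample $A$ from $P_\lambda$ and delete each of its edges independently with probability $p=1-\lambda'/\lambda$. By (10), $p=O(m^2)$. Color the clusters of the resulting set $A'$ independently. The pair obtained has law $P_{\lambda'}$.

Condition on any $A\in\mathcal A$. Deleting a bridge does not change ${\rm cyc}$. By (O), all but $o(N)$ of the edges on cycles of $A$ are $r$-rigid. Thus with high probability
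$${\rm cyc}(A')\ge k-2pm^2M-o(N),\qquad\big||A'|/M-\lambda'\big|\le m^2+o(1).$$

Deletion creates no rigid edges, so Lemma 2 gives $|H/M-x_{\lambda'}|\le3m^2$ with high probability. Since $x_{\lambda'}=x_{\rm DS}-6m^2(1-1/Q)$, this implies
$$H/M\in I=[x_{\rm DS}-9m^2,\;x_{\rm DS}-m^2].$$
Applying (5) at $\lambda'$, we conclude that
$$\max_Ig\ge am^3\ln(Q/2)-O(m^4\ln Q).$$
For small enough $\tau$ this is positive and $I\subset J$. ∎

## S6: The entropy kink

*Proof of Theorem 1.* If $g(x)>0$, Lemma 3(ii) shows that all but an exponentially small fraction of $\Omega(x)$ has $\rho_1>1/Q+\varepsilon_0$. By Lemma 4, $x$ is then not a local maximum of $g$.

The function $g$ is continuous and nonnegative, and it vanishes near $1/Q$. If $g(x)>g(x')$ for some $x<x'$, it would have a positive local maximum in $(1/Q,x')$. Therefore $g$ is nondecreasing. Let $x_{\rm mic}$ be its largest zero. Lemmas 3(i) and 5 confine $x_{\rm mic}$ to a compact subinterval of $J$ depending only on $Q$ and $K$.

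For $x<x_{\rm mic}$, $g$ vanishes near $x$, so the conclusion of Lemma 4 is false. Its hypothesis must then fail for every $\varepsilon>0$. This proves (a).

The bound on $\rho_1$ in (b) was obtained above. Apply Lemma 4 with $\varepsilon=\varepsilon_0$ and $I=[x_{1/(KQ)},x_1]$, and decrease $\gamma$ so that $\gamma\le\varepsilon_0$. Since $g$ is nondecreasing, the points supplied by the lemma lie to the right. So on any interval $[x,x']\subset(x_{\rm mic},x_1]$, the continuous function $g(y)-\gamma y$ attains its maximum only at $x'$. This proves (1), and continuity extends it to $x=x_{\rm mic}$. ∎

## S7: The transition at large $Q$

In this section constants depend only on $K$, and $Q$ is fixed and sufficiently large.

*Upper bound on $x_{\rm mic}$.* Let $j$ be the largest odd integer not exceeding $\ell/\ln(K-1)$. Mark vertices independently with probability $p=j(K-1)^{-j}$. Let $\mathcal P$ be the set of paths of length $j$ with both ends marked, and let $F$ be their union. Then
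$$\mathbb E|\mathcal P|=(1+o(1))\,Mj^2(K-1)^{-j-1},$$
and the expected number of marks is below $(2/j)\,\mathbb E|\mathcal P|$.

Call a path of $\mathcal P$ *good* if its middle edge lies on no other path of $\mathcal P$. In a tree neighborhood, at most $2(K-1)^{j/2}$ other paths of length $j$ through that edge share an endpoint with it. At most $j(K-1)^j$ share none. So, given that the path is in $\mathcal P$, it fails to be good with probability at most
$$2(K-1)^{j/2}p+j(K-1)^jp^2\le1/j.$$
The numbers of marks, paths and good paths have variance $O(N)$. Fix a marking for which each is within $o(N)$ of its mean.

Identifying all marked vertices raises ${\rm cyc}(F)$ by at most their number. The good paths become linearly independent elements of the binary cycle space, since each has an edge that the others lack. Hence
$${\rm cyc}(F)\ge(1-4/j)|\mathcal P|\ge\frac{1-4/j}{j}\,|F|.$$
In particular $|\mathcal P|/2\le|F|\le j|\mathcal P|$. Along a further subsequence, $|F|/M$ converges to some $z$ with
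$$C^{-1}\ell^2e^{-\ell}\le z\le C\ell^3e^{-\ell}.$$

There are $Q^{N-|F|+{\rm cyc}(F)}$ colorings that are constant on the clusters of $F$. All have $H\ge|F|$, and their mean $H$ is at most $K|F|+M/Q\le(K+1)|F|$. At least half therefore have $H\le2(K+1)|F|$.

Use $D(x\|1/Q)\ge D(z\|1/Q)\ge z\ln(Qz)-z$ for $x\ge z$, and $(\ln Q)/j\ge\ell$. For some $x\in[z,2(K+1)z]\subset J$ we get
$$g(x)\ge z\Big[\frac{1-4/j}{j}\ln Q+\ln z-1\Big]\ge z\,[2\ln\ell-O(1)]>0.$$
This proves the upper bound in (2).

*Lower bounds.* Put
$$\delta=\frac{\ell-4\ln\ell}{\ln Q},\qquad y=\frac{\delta^2(K-1)^{-1/\delta}}{16K^2}.$$
Here $\delta$ is of order $1/\ell$ and $\ln(K-1)/\delta=\ell+4\ln\ell+O(1)$. So $y$ is of order $\ell^{-6}e^{-\ell}$.

**Lemma 6.** *With high probability, every subgraph of minimum degree at least two, with $v$ vertices and $n\le yM$ edges, has $n-v\le\delta n+\sqrt N$.*

*Proof.* A violation has $k=n-v\ge\max(\delta v,\sqrt N)$. Its $2n$ half-edges can be chosen in at most $\binom Nv\binom K2^v\binom{Kv}{2k}$ ways. They are paired among themselves with probability
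$$\prod_{i=0}^{n-1}\frac{2n-1-2i}{2M-1-2i}\le\binom Mn^{-1}.$$
We have
$$\binom Nv\binom K2^v\le(K-1)^v\binom Mv,\qquad\binom Mv\Big/\binom Mn\le(2y)^k,\qquad\binom{Kv}{2k}\le(2K/\delta)^{2k}.$$
The expected number of violations with given $v$ and $k$ is thus at most
$$\big[(K-1)^{1/\delta}\,8K^2y/\delta^2\big]^k=2^{-k}.$$
The sum over $v\le N$ and $k\ge\sqrt N$ tends to zero. ∎

Let $x=x_\lambda\in(x_{\rm mic},2x_{\rm mic}]$. Let $\Sigma$ consist of the colorings in $\Omega(x)$ in which every color class spans at most $yM$ edges. For a pair $(\sigma,A)$ with $\sigma\in\Sigma$, now let $F$ denote the 2-core of $A$.

Every component of $F$ contains a cycle, so $F$ has at most $n_c$ components. Applying Lemma 6 to the part of $F$ in each color gives
$${\rm cyc}(A)\le\delta|F|+Q\sqrt N+n_c.$$
A given $F$ is open with $P_\lambda$-probability $\lambda^{|F|}$. At most $(6K)^n$ connected sets of $n$ edges contain a given edge. Therefore
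$$W(\sigma\in\Sigma)\le e^{o(N)}\sum_{i\le n_c}\binom Mi\Big[\sum_{n\ge1}(6K\lambda Q^\delta)^n\Big]^i.$$
By the upper bound already proved, $\lambda\le x=O(\ell^3e^{-\ell})$. Also $Q^\delta=\ell^{-4}e^\ell$. The bracket is thus at most one, and $W(\sigma\in\Sigma)\le e^{o(N)}$.

Since $g(x)>0$, Eq. (4) shows that $\Sigma$ is an exponentially small fraction of $\Omega(x)$. In every other coloring some color class spans more than $yM$ edges. This forces $x\ge y$. It also forces $\rho_1\ge y$, because $\rho N$ vertices span at most $\rho M$ edges. Letting $x$ decrease to $x_{\rm mic}$ completes (2).

*Upper bound on $\rho_1$.* By (6) and $D(x\|1/Q)\le x\ln Q$, the shell has at least $Q^{N-xM-o(N)}$ colorings. The number of all colorings with $\rho_1\ge Kx$ is at most
$$Q^{N-2xM+o(N)}\,(e/Kx)^{2xM}.$$
This is exponentially smaller, because $\ln(1/x)=O(\ell)$ is much less than $\ln Q$. So $\rho_1\le Kx$ in all but an exponentially small fraction of the shell.

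## S8: The mean field fixed point at large $Q$

It remains to prove (3). Put $w=e^\beta-1$, $q'=(1-q)/(Q-1)$ and $S=q^2+(Q-1)q'^2$. The equations of [5] read
$$\frac q{q'}=t^{K-1},\qquad t=\frac{1+wq}{1+wq'},\qquad x=\frac{(1+w)S}{1+wS},$$
$$s_{\rm Bethe}=K\ln(1+wq')+\ln(t^K+Q-1)-\frac K2\ln(1+wS)-\frac K2\beta x.$$
An exact solution is
$$h=3\sqrt Q,\qquad t=h^{1/(K-1)},\qquad q=\frac h{h+Q-1},\qquad w=\frac{(t-1)(h+Q-1)}{h-t}.$$

Let $z=t/h=h^{-(K-2)/(K-1)}$ and $\lambda=w/(w+Q)$. As $Q\to\infty$,
$$wq'\sim\frac wQ\sim x_\lambda\sim z,\qquad x\sim wS\sim10z,\qquad t^K=9zQ.$$
The derivative of the BP map at this point tends to $K-1>1$, so this is the unstable polarized fixed point.

The DS entropy at the same energy can be written as
$$s_{\rm DS}(x)=\ln Q+\frac K2\big[\ln(1+w/Q)-\beta x-D(x\|x_\lambda)\big],$$
and $D(x\|x_\lambda)\sim(10\ln10-9)z$. Subtracting gives
$$s_{\rm Bethe}-s_{\rm DS}(x)\sim\big[(5\ln10-9)K+9\big]z>0.$$
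Hence $x_{\rm Bethe}\le11z$ for large $Q$. This proves (3) and completes the proof of Theorem 2. ∎

## References

[1] A. Dembo, A. Montanari, A. Sly, and N. Sun, The replica symmetric solution for Potts models on $d$-regular graphs, Commun. Math. Phys. **327**, 551 (2014).

[2] A. Galanis, D. Štefankovič, E. Vigoda, and L. Yang, Ferromagnetic Potts model: Refined #BIS-hardness and related results, SIAM J. Comput. **45**, 2004 (2016).

[3] T. Helmuth, M. Jenssen, and W. Perkins, Finite-size scaling, phase coexistence, and algorithms for the random cluster model on random graphs, arXiv:2006.11580.

[4] A. Coja-Oghlan, A. Galanis, L. A. Goldberg, J. B. Ravelomanana, D. Štefankovič, and E. Vigoda, Metastability of the Potts ferromagnet on random regular graphs, Commun. Math. Phys. **401**, 185 (2023).

[5] H.-J. Zhou, Kinked entropy and discontinuous microcanonical spontaneous symmetry breaking, Phys. Rev. Lett. **122**, 160601 (2019); arXiv:1901.00125.

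[6] R. Gheissari, W. Perkins, and C. Yap, Fixed-magnetization Ising on random graphs up to reconstruction, arXiv:2511.16620.

[7] I-H. Chen, I. Lee, K. Ramanan, and S. Yasodharan, Gibbs conditioning, atypical consensus and splitting Gibbs measures on random regular graphs, arXiv:2603.01322.

[8] C. Shriver, Typical sofic entropy and local limits for free group shift systems, arXiv:2308.08041.

[9] N. C. Wormald, Models of random regular graphs, in *Surveys in Combinatorics, 1999* (Cambridge University Press, 1999).

[10] R. G. Edwards and A. D. Sokal, Generalization of the Fortuin–Kasteleyn–Swendsen–Wang representation and Monte Carlo algorithm, Phys. Rev. D **38**, 2009 (1988).

[11] R. Holley, Free energy in a Markovian model of a lattice spin system, Commun. Math. Phys. **23**, 87 (1971).

[12] G. Grimmett, *The Random-Cluster Model* (Springer, Berlin, 2006).

[13] A. Montanari, E. Mossel, and A. Sly, The weak limit of Ising models on locally tree-like graphs, Probab. Theory Relat. Fields **152**, 31 (2012); arXiv:0912.0719.

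[14] R. M. Burton and M. Keane, Density and uniqueness in percolation, Commun. Math. Phys. **121**, 501 (1989).
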